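\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Logarithmic Decay of a Wave Equation with Integrable Kelvin-Voigt Damping on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wave equation with an arbitrary nonnegative, nonzero, integrable Kelvin-Voigt coefficient. Solutions with data in the domain of the $k$-th power of the generator approach an explicit quasi-static profile at the optimal rate $(\log t)^{-k}$. The solutions themselves decay uniformly at this rate if and only if the coefficient is bounded. These results hold on piecewise $C^1$ Lipschitz domains and on all planar Lipschitz domains. In each dimension $d\ge3$, some logarithmic rate holds on every Lipschitz domain, but we construct one on which the rate $(\log t)^{-k}$ fails.

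\vskip 3mm\noindent
{\bf keywords.} Kelvin-Voigt damping; logarithmic stability; Carleman estimate; spectral inequality; Lipschitz domain

\vskip 3mm\noindent
{\bf AMS subject classification:} 35B40, 35L05, 35B60, 93B07
\end{abstract}

\section{Introduction}

This paper concerns the rate at which a viscoelastic region drains the energy of a vibrating body. Let $\Omega\subset\R^d$ be a bounded connected open set which lies locally above the graph of a Lipschitz function. Write $\Gamma=\partial\Omega$ and let $\partial_n$ be the outward normal derivative. We study
\begin{equation}\label{system}
\left\{\begin{array}{ll}
y_{tt}-\Div(\nabla y+a(x)\nabla y_t)=0&\mbox{in }(0,\infty)\times\Omega,\\
y=0&\mbox{on }(0,\infty)\times\Gamma,\\
y(0)=y^0,\quad y_t(0)=y^1&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
where $0\le a\in L^1(\Omega)$. The energy $E=\frac12\int_\Omega(|\nabla y|^2+|y_t|^2)\,dx$ obeys
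$$
E'(t)=-b(y_t,y_t),\qquad b(v,w)=\int_\Omega a\,\nabla v\cdot\nabla\overline w\,dx .
$$
We give $H^1_0(\Omega)$ the norm $\|\nabla v\|_{L^2}$ and set $\HH=H^1_0(\Omega)\times L^2(\Omega)$. Let $W\subset H^1_0(\Omega)$ be the closure of $C_0^\infty(\Omega)$ for the norm $\|\sqrt{1+a}\,\nabla v\|_{L^2}$. It equals $H_0^1(\Omega)$ when $a$ is bounded. System \eqref{system} is solved by the contraction semigroup generated by
\begin{gather*}
\A(y_1,y_2)=\big(y_2,\Div(\nabla y_1+a\nabla y_2)\big),\\
D(\A)=\{(y_1,y_2)\in H^1_0(\Omega)\times W:\ \Div(\nabla y_1+a\nabla y_2)\in L^2(\Omega)\}.
\end{gather*}

Under geometric conditions on the damped region, the decay is exponential for suitably regular coefficients (\cite{LiuRao,BS2}) and polynomial for coefficients with a jump (\cite{BS1}). Without such conditions, Ammari, Hassine and Robbiano \cite{AHR} obtained the rate $(\log t)^{-k}$ on $D(\A^k)$ for piecewise constant $a$. Robbiano and Zhang \cite{RZ} formulated the problem for $a\in L^1(\Omega)$ and proved the rate $(\log t)^{-4k/5}$ for smooth $\Omega$ and $a\in C_0^\infty(\Omega)$. The best result known to us is due to Burq \cite{Burq}. It gives the rate $(\log t)^{-k}$ when $\Gamma$ is $C^2$, $a$ is bounded, and $a$ is bounded below by a positive constant on an open set. He also shows that this rate is optimal on an ellipse. For the viscous damping $ay_t$, measurable damping sets are treated in \cite{BM}, and coefficients in $L^p$, $p>d$, in \cite{LT}.

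One is led to ask whether the optimal rate holds for every nonzero $a$ and every Lipschitz domain. The answer involves the quasi-static, or creep, equation $\Div(\nabla z+a\nabla z_t)=0$. Let $B=\Delta^{-1}\Div(a\nabla\,\cdot)$ be the nonnegative self-adjoint operator in $H^1_0(\Omega)$ associated with the closed form $b$ on $W$. The creep evolution is
$$
S(t)=\exp(-t/B),\qquad t>0,
$$
with the value $0$ on $\ker B$. We shall also use the condition
\begin{equation}\label{T}
\mbox{there is a real }\psi\in C^\infty(\R^d)\mbox{ with }\partial_n\psi\le-1\mbox{ a.e. on }\Gamma .
\end{equation}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain. There is $q=q(\Omega)\ge1$ such that, for every nonnegative $a\in L^1(\Omega)$ with $\int_\Omega a>0$ and every integer $k\ge1$, there is $C>0$ with
\begin{equation}\label{profile}
\big\|e^{t\A}Y_0-(S(t)y^0,0)\big\|_\HH\le\frac{C}{[\log(t+2)]^{k/q}}\|Y_0\|_{D(\A^k)}
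\end{equation}
for all $t>0$ and $Y_0=(y^0,y^1)\in D(\A^k)$. Under \eqref{T} one can take $q=1$. Condition \eqref{T} holds if $d\le2$, if $\Omega$ is convex, if $\Gamma$ is piecewise $C^1$, or if the local graphs have Lipschitz constants less than $1$.
\end{theorem}

Here piecewise $C^1$ means that $\Gamma$ is a finite union of compact subsets of $C^1$ hypersurfaces. In particular, the next statement settles the problem of \cite{RZ} for all coefficients.

\begin{corollary}\label{cor}
Assume \eqref{T}, and let $a$ and $k$ be as above. The estimate
\begin{equation}\label{decay}
\|e^{t\A}Y_0\|_\HH\le\frac{C}{[\log(t+2)]^{k}}\|Y_0\|_{D(\A^k)},\qquad t>0,\quad Y_0\in D(\A^k),
\end{equation}
holds if and only if $a\in L^\infty(\Omega)$. For $a\notin L^\infty(\Omega)$ one has $\|e^{t\A}(I-\A)^{-k}\|=1$ for all $t>0$. In that case \eqref{decay} still holds for data with $y^0\in W$, after adding $(b(y^0,y^0)/2t)^{1/2}$ to the right-hand side.
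\end{corollary}

The restriction on the domain cannot be dropped when $d\ge3$.

\begin{theorem}\label{counter}
For each $d\ge3$ there is a bounded Lipschitz domain $\Omega\subset\R^d$ such that, for every nonnegative $a\in C_0^\infty(\Omega)$ and every $k\ge1$,
$$
\limsup_{t\to\infty}\ (\log t)^k\,\|e^{t\A}(I-\A)^{-k}\|=\infty .
$$
\end{theorem}

We do not determine the best exponent $q$ for such domains, and we do not claim that \eqref{T} is necessary.

The proofs also show that the Lebeau-Robbiano spectral inequality (\cite{LR,JL}) holds on every bounded Lipschitz domain of $\R^d$ if and only if $d\le2$. Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} proved that inequality for locally star-shaped Lipschitz domains. This class contains $C^1$ domains, convex domains, Lipschitz polyhedra and domains with Lipschitz constant less than $1/2$. For general Lipschitz domains the inequality is a hypothesis in \cite{AEWZ,CLL}.

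As in \cite{Burq98,BD}, we deduce decay from a resolvent bound. We control the damping term by the dissipation, as in \cite{Burq}, and treat the low modes by a spectral inequality, as in \cite{BM}. Section 2 contains preliminaries. In Section 3 we prove a Carleman estimate on Lipschitz domains and a spectral inequality for gradients. Section 4 gives the resolvent estimate, Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{counter} is proved in Section 5, which the earlier sections do not use.

The norm of $L^2(V)$ is written $\|\cdot\|_V$, and $V$ is omitted when it is the whole domain. The $L^2$ inner product is $(\cdot\,|\,\cdot)$, and $f\lesssim g$ stands for $f\le Cg$.

\section{Preliminaries}

\subsection{The semigroup and the creep evolution}

Let $z\neq0$ and $F=(f_1,f_2)\in\HH$. The equation $(z-\A)Y=F$ means that $Y=((v+f_1)/z,\,v)$, where $v\in W$ satisfies
\begin{equation}\label{weak}
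(\nabla v\,|\,\nabla w)+z\,b(v,w)+z^2(v\,|\,w)=z(f_2\,|\,w)-(\nabla f_1\,|\,\nabla w),\qquad w\in W .
\end{equation}
For $z=1$ this is solved by the Lax-Milgram lemma. Since $\Re(\A Y\,|\,Y)_\HH=-b(y_2,y_2)$, the operator $\A$ generates a contraction semigroup. For $z\in i\R\setminus\{0\}$, the first two terms of \eqref{weak} define an isomorphism of $W$ onto its antidual, and the third is compact. Thus $z-\A$ is invertible as soon as it is injective.

\begin{lemma}\label{creep}
Let $\Lambda\ge1$ and $\Pi=\mathbf 1_{[0,\Lambda]}(B)$.
\begin{enumerate}
\item[\rm(i)] If $\Pi y=0$, then $\|e^{t\A}(y,0)-(S(t)y,0)\|_\HH\lesssim\Lambda^{-1}\|\nabla y\|$ for all $t>0$.
\item[\rm(ii)] For $Y_0\in\HH$ one has $(\Pi y^0,y^1)=\A Z$ with $\|Z\|_\HH\lesssim\Lambda\|Y_0\|_\HH$.
\item[\rm(iii)] $\|B\|=\|a\|_{L^\infty}$, both sides being possibly infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $z(t)=S(t)y$ satisfies $z'\in D(B)$ and $z+Bz'=0$. Hence $X=(z,z')$ belongs to $D(\A)$ and $X'=\A X+(0,z'')$. By the spectral theorem,
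$$
\|\nabla z'\|\le\Lambda^{-1}\|\nabla y\|,\qquad\|\nabla z''\|\le\min(\Lambda^{-2},t^{-2})\|\nabla y\|.
$$
Duhamel's formula and Poincar\'e's inequality give the claim.

(ii) Take $Z=(\Delta^{-1}y^1-B\Pi y^0,\ \Pi y^0)$.

(iii) Clearly $\|B\|\le\|a\|_{L^\infty}$. Testing $b$ on $\chi e^{ijx_1}$ and letting $j\to\infty$ gives $\int a|\chi|^2\le\|B\|\int|\chi|^2$ for all $\chi\in C_0^\infty(\Omega)$.
\end{proof}

\subsection{Sums of eigenfunctions}

Let $(e_j)$ be an orthonormal basis of Dirichlet eigenfunctions, with $-\Delta e_j=\mu_j^2e_j$ and $0<\mu_1\le\mu_2\le\cdots$. For $\mu\ge1$ let $E_\mu$ be the span of the $e_j$ with $\mu_j\le\mu$. A function $\phi=\sum c_je_j\in E_\mu$ is the trace on $s=0$ of the harmonic function $\sum c_j\cosh(\mu_js)e_j(x)$, whose norm on $\Omega\times(-1,1)$ is at most $2e^\mu\|\phi\|$. With $d_\Gamma$ the distance to $\Gamma$, we have Hardy's inequality $\|v/d_\Gamma\|\le C_H\|\nabla v\|$ on $H^1_0(\Omega)$.

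Eigenfunctions need not belong to $W$. The next lemma replaces them by admissible test functions. Its first step follows \cite{Davies}.

\begin{lemma}\label{approx}
There is $m>0$ such that for $\phi\in E_\mu$ and $0<\eps\le1$ one can find $\phi_\eps\in C_0^\infty(\Omega)$ with
$$
\|\nabla(\phi-\phi_\eps)\|\lesssim\eps\mu^2\|\phi\|,\qquad\|\nabla\phi_\eps\|_{L^\infty}\lesssim\eps^{-m}e^\mu\|\phi\| .
$$
\end{lemma}

\begin{proof}
Let $\sigma=\frac12\min(1,C_H^{-1})$ and $\omega=(d_\Gamma+\delta)^{-\sigma}$, $\delta>0$. By Hardy's inequality,
$$
\|\nabla(\omega\phi)\|^2=-\Re(\Delta\phi\,|\,\omega^2\phi)+\|\phi\nabla\omega\|^2\le C\|\Delta\phi\|^2+\tfrac14\|\nabla(\omega\phi)\|^2 .
$$
Using that inequality again and letting $\delta\to0$, we get $\|d_\Gamma^{-\sigma}\nabla\phi\|+\|d_\Gamma^{-1-\sigma}\phi\|\lesssim\mu^2\|\phi\|$. Put $\rho=\eps^{1/\sigma}$ and $\phi_\eps=\chi\phi$. Here $\chi$ is smooth, vanishes for $d_\Gamma<\rho$, equals $1$ for $d_\Gamma>3\rho$, and $|\nabla\chi|\lesssim1/\rho$. The first bound follows. The second follows from interior estimates for the harmonic extension on balls of radius $\rho/2$.
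\end{proof}

To recover $\phi$ from its gradient we use the harmonic extension of $-\Delta\phi$,
\begin{equation}\label{U}
U(x,s)=\sum_j\mu_j^2c_j\cosh(\mu_js)e_j(x)=\sum_{n\ge0}\frac{s^{2n}}{(2n)!}(-\Delta)^{n+1}\phi(x).
\end{equation}
It satisfies $\|U(\cdot,s)\|\ge\|\Delta\phi\|\ge\mu_1^2\|\phi\|$. Like any harmonic function, it also satisfies
\begin{equation}\label{three}
\|U\|_{B_{2r}}^2\le\|U\|_{B_r}\|U\|_{B_{4r}}
\end{equation}
for concentric balls contained in $\Omega\times\R$.

\begin{lemma}\label{small}
Let $E\subset\Omega$ have positive measure and let $K\subset\Omega\times\R$ be compact. There are $C>0$ and $\sigma\in(0,1)$ such that
$$
\sup_K|U|\le Ce^{C\mu}\|\phi\|^{1-\sigma}\|\nabla\phi\|_E^\sigma,\qquad\phi\in E_\mu .
$$
\end{lemma}

\begin{proof}
We use the following result (\cite{Vessella}; see \cite[Theorem 4]{AEWZ}). If $|\partial^\alpha f|\le M|\alpha|!\rho^{-|\alpha|}$ on $B_{2R}$ for all $\alpha$, and $E'\subset B_R$ has positive measure, then $\sup_{B_R}|f|\le CM^{1-\sigma}\|f\|_{L^1(E')}^\sigma$, with $C$ and $\sigma$ independent of $f$ and $M$.

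Let $\|\phi\|=1$ and let $x_0\in\Omega$ be a density point of $E$. By harmonic extension, $\nabla\phi$ is holomorphic and $O(e^\mu)$ on a fixed complex neighborhood of $x_0$. Hence $|\nabla\phi|\lesssim e^{C\mu}\|\nabla\phi\|_E^\sigma$ on a real neighborhood. The two-constants theorem, applied in each variable, gives such a bound on a polydisc, with a smaller $\sigma$. Cauchy's inequalities and the last series in \eqref{U} then give it for $U$ on a ball around $(x_0,0)$. Finitely many applications of \eqref{three} and the mean value inequality carry it to $K$.
\end{proof}

\section{Carleman Estimate}

We first construct the weight. The duality argument is borrowed from Sullivan's theory of cycles \cite{Sullivan}.

\begin{lemma}\label{weight}
Condition \eqref{T} holds in the four cases listed in Theorem \ref{main}.
\end{lemma}

\begin{proof}
If $\Omega$ is convex, which covers $d=1$, take a large multiple of $-|x-x_0|^2$ with $x_0\in\Omega$.

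In general, let $\nu$ be the inner unit normal. Let $Z\subset\Gamma\times\mathbb S^{d-1}$ be the support of the image of surface measure under $x\mapsto(x,\nu(x))$, and let $N(x)$ be the convex hull of the fibre of $Z$ over $x$. Suppose that \eqref{T} fails. Then the linear space of functions $(x,v)\mapsto\nabla\psi(x)\cdot v$ contains no positive element of $C(Z)$. By the Hahn-Banach theorem it is annihilated by a probability measure on $Z$. Let $\mathfrak m$ be the projection of this measure on $\Gamma$, and let $X(x)\in N(x)$ be the conditional mean of $v$. Then $\Div(X\mathfrak m)=0$ in $\R^d$.

The superposition principle \cite[Theorem 8.2.1]{AGS} represents this stationary solution of the continuity equation by a probability measure on integral curves of $X$, all of whose time marginals equal $\mathfrak m$. In particular, there is a Lipschitz curve $x(t)$ in $\Gamma$ with
$$
\dot x(t)\in N(x(t))\quad\mbox{for a.e. }t .
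$$
Restrict it to a chart where $\Omega=\{x_d>f(x')\}$ and $f$ is $L$-Lipschitz. Every $v\in N(x)$ satisfies $v_d>0$ and $|v'|\le Lv_d$. Hence $0<\dot x_d\le L|\dot x'|\le L^2\dot x_d$, which is impossible if $L<1$.

If $d=2$, then $f(x_1(t))$ is strictly increasing. So $x_1(t)$ is injective, and after a reflection it is increasing. Thus $f$ increases on the interval traversed. Over the interior of this interval $N(x)\subset\{v_1\le0\}$. This gives $\dot x_1\le0$, a contradiction.

Finally, let $\Gamma=\bigcup\Gamma_i$ be piecewise $C^1$. Then $N(x)$ lies in the span of the normals at $x$ to the pieces containing $x$. For a.e.\ $t$ with $x(t)\in\Gamma_i$, the vector $\dot x(t)$ is tangent to that piece. Hence $\dot x=0$ a.e., again a contradiction.
\end{proof}

Assume \eqref{T}. Fix $s_0>0$ with $s_0^2\ge2+\max_{\overline\Omega}\psi-\min_{\overline\Omega}\psi$, and an open set $\Omega_0\Subset\Omega$ such that $|\nabla\psi|\ge1/2$ on $\Omega\setminus\Omega_0$. On $\Omega\times\R$ put $\Psi=\psi(x)-s^2$ and $\varphi=e^{\gamma\Psi}$. In the next theorem $\nabla$ and $\Delta$ act on $(x,s)$.

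\begin{theorem}\label{carleman}
There are $\gamma,\tau_0,C>0$ such that
$$
\tau^3\|e^{\tau\varphi}u\|^2\lesssim\|e^{\tau\varphi}\Delta u\|^2+e^{C\tau}\|u\|^2_{H^1(\Omega_0\times\R)}
$$
for $\tau\ge\tau_0$ and all $u\in H^1_0(\Omega\times\R)$ with $\Delta u\in L^2$ which vanish for $|s|\ge s_0+1$.
\end{theorem}

\begin{proof}
We may take $u$ real. Let $v=e^{\tau\varphi}u$, extended by zero. In place of an integration by parts on $\Gamma$ we use a domain variation, in the spirit of \cite{Savare}.

Let $\Theta_t$ be the local flow of $\nabla\varphi$. In a small boundary chart, \eqref{T} gives $\nabla\psi(y)\cdot\nabla(x_d-f(x'))\ge1/2$ for all $y$ and a.e.\ $x$. Mollifying $f$, we see that $x_d-f(x')$ increases strictly along the flow. So for small $t>0$ the function $v_t=v\circ\Theta_{-t}$ has compact support in $\Omega\times\R$. Now $v$ minimizes $J(w)=\|\nabla w\|^2+2(\Delta v\,|\,w)$ on $H^1_0$, and $(v_t-v)/t\to-\nabla\varphi\cdot\nabla v$ in $L^2$. Change variables in $\|\nabla v_t\|^2$ and differentiate the inequality $J(v_t)\ge J(v)$ at $t=0^+$. This gives
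\begin{equation}\label{rellich}
-2(\Delta v\,|\,\nabla\varphi\cdot\nabla v)\ge\int2\varphi''(\nabla v,\nabla v)-\Delta\varphi\,|\nabla v|^2 .
\end{equation}

Following \cite{FI}, write $e^{\tau\varphi}\Delta u-\tau(\Delta\varphi)v=Q_2v+Q_1v$, where
$$
Q_2v=\Delta v+\tau^2|\nabla\varphi|^2v,\qquad Q_1v=-2\tau\nabla\varphi\cdot\nabla v-2\tau(\Delta\varphi)v .
$$
One of the four products in $(Q_2v\,|\,Q_1v)$ is estimated by \eqref{rellich}. The other three can be integrated by parts because $v\in H^1_0$. We obtain
\begin{align*}
(Q_2v\,|\,Q_1v)\ge{}&\tau\int\big[2\varphi''(\nabla v,\nabla v)+\Delta\varphi\,|\nabla v|^2\big]-\tau\int(\Delta^2\varphi)v^2\\
&+\tau^3\int\big[2\varphi''(\nabla\varphi,\nabla\varphi)-\Delta\varphi\,|\nabla\varphi|^2\big]v^2 .
\end{align*}
We have $\varphi''=\varphi(\gamma^2\nabla\Psi\otimes\nabla\Psi+\gamma\Psi'')$. So the two brackets are at least $\varphi(\gamma^2|\nabla\Psi|^2-C\gamma)$ times $|\nabla v|^2$ and $|\nabla\varphi|^2$ respectively. For large $\gamma$ this factor has a positive lower bound when $x\notin\Omega_0$ and $|s|\le s_0+1$. On the other hand, $(Q_2v\,|\,Q_1v)\le\|e^{\tau\varphi}\Delta u\|^2+C\tau^2\|v\|^2$. The result follows for large $\tau$.
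\end{proof}

\begin{theorem}\label{spectral}
There is $q=q(\Omega)\ge1$, equal to $1$ under \eqref{T}, such that for each $E\subset\Omega$ of positive measure
$$
\|\phi\|\le Ce^{C\mu^q}\|\nabla\phi\|_E,\qquad\mu\ge1,\quad\phi\in E_\mu .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{small}, it is enough to find a fixed compact set $K\subset\Omega\times\R$ with
\begin{equation}\label{reach}
\|\phi\|\lesssim e^{C\mu^q}\sup_K|U| .
\end{equation}
Under \eqref{T}, apply Theorem \ref{carleman} to $\chi(s)U$, where the cutoff $\chi$ equals $1$ for $|s|\le s_0$. The minimum of $\varphi$ for $|s|\le1$ exceeds its maximum for $|s|\ge s_0$. With interior estimates we get, for a fixed $K$,
$$
\|\phi\|\lesssim\|U\|_{\Omega\times(-1,1)}\lesssim e^{-c\tau+C\mu}\|\phi\|+e^{C\tau}\sup_K|U| .
$$
Taking for $\tau$ a large multiple of $\mu$ gives \eqref{reach} with $q=1$.

In general, Hardy's inequality shows that the set $\{d_\Gamma<1/(2C_H\mu)\}$ carries at most a quarter of $\|\Delta\phi\|^2$. So $|U(x,0)|\gtrsim\|\Delta\phi\|$ at some $x$ with $d_\Gamma(x)\gtrsim1/\mu$. By the cone property, a fixed point $x_0$ is joined to $x=x_n$ by a chain with
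$$
|x_{i+1}-x_i|\le r_i/2,\qquad r_i=\tfrac14\min(d_\Gamma(x_i),1),\qquad n\le C\log(2\mu).
$$
Let $B^i$ be the ball of centre $(x_i,0)$ and radius $r_i$, and let $M=\|U\|_{\Omega\times(-1,1)}$. Then \eqref{three} gives $\|U\|_{B^i}/M\ge(\|U\|_{B^{i+1}}/M)^2$, while $\|U\|_{B^n}/M\ge e^{-C\mu}$. Hence $\|U\|_{B^0}\ge M\exp(-C2^n\mu)$. This is \eqref{reach}, with $q$ depending only on $\Omega$.
\end{proof}

When $q=1$ the usual spectral inequality follows, because Lemma \ref{small} and its proof remain valid with $\|\phi\|_E$ in place of $\|\nabla\phi\|_E$.

\section{Resolvent estimate}

\begin{theorem}\label{resolvent}
Let $a$ be as in Theorem \ref{main} and $q$ as in Theorem \ref{spectral}. For real $\lambda\ne0$ the operator $i\lambda-\A$ is invertible, and
$$
\|(i\lambda-\A)^{-1}\|\le C|\lambda|^{-1}e^{C|\lambda|^q}.
$$
\end{theorem}

\begin{proof}
Let $v$ solve \eqref{weak} with $z=i\lambda$, and put $\mu=1+2|\lambda|$. Write the equation as
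$$
Q(v,w)+i\lambda b(v,w)=\ell(w),\qquad Q(v,w)=(\nabla v\,|\,\nabla w)-\lambda^2(v\,|\,w),
$$
where $|\ell(w)|\lesssim\mu\|F\|_\HH\|\nabla w\|$. By Section 2.1 it suffices to prove $\|\nabla v\|\lesssim e^{C\mu^q}\|F\|_\HH$. For $|\lambda|\le\mu_1/2$, take $w=v$ and the real part.

Let $|\lambda|\ge\mu_1/2$. We may assume $\|\nabla v\|=1$ and $\|F\|_\HH\le1$. The imaginary part gives $b(v,v)\lesssim\|F\|_\HH$. Write $v=\phi+v'$, where $\phi$ is the projection of $v$ on $E_\mu$, and test with $v-\phi_\eps\in W$. Since $b(\phi_\eps,\phi_\eps)\le\|a\|_{L^1}\|\nabla\phi_\eps\|_{L^\infty}^2$, Lemma \ref{approx} yields
\begin{align*}
\tfrac34\|\nabla v'\|^2\le Q(v,v-\phi)&=\Re\big[\ell(v-\phi_\eps)+i\lambda b(v,\phi_\eps)+Q(v,\phi_\eps-\phi)\big]\\
&\lesssim e^{C\mu}\big(\eps^{-m}\|F\|_\HH^{1/2}+\eps\big).
\end{align*}
Optimizing in $\eps$ gives $\|\nabla v'\|\lesssim e^{C\mu}\|F\|_\HH^{1/(4m+4)}$. Choose $\delta>0$ such that $E=\{a\ge\delta\}$ has positive measure. Then $\|\nabla v\|_E^2\lesssim\|F\|_\HH$, and Theorem \ref{spectral} gives
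$$
1\le\mu\|\phi\|+\|\nabla v'\|\lesssim e^{C\mu^q}\big(\|\nabla v\|_E+\|\nabla v'\|\big)\lesssim e^{C'\mu^q}\|F\|_\HH^{1/(4m+4)} .
$$
This is the required bound.
\end{proof}

Since $0$ may belong to the spectrum, we pass to the time domain by a direct convolution argument, of the kind used in \cite{CS}.

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{weight}, it remains to prove \eqref{profile} for large $t$. Let $\kappa$ be a Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. For $R,t\ge1$ set
$$
J=\int_0^\infty R\kappa(R(t-s))\,e^{s\A}\,ds .
$$
The function $\kappa$ has integral $1$ and all its higher moments vanish. So Taylor's formula gives $\|e^{t\A}Y_0-JY_0\|_\HH\lesssim R^{-k}\|Y_0\|_{D(\A^k)}$.

Use Lemma \ref{creep} with $\Lambda=t^{1/4}$ to write $Y_0=\A Z+(y,0)$, where $y=y^0-\Pi y^0$. The map $s\mapsto S(s)y$ has Lipschitz constant at most $\Lambda^{-1}\|\nabla y\|$, and $\|S(t)\Pi\|\le e^{-t/\Lambda}$. Hence part (i) of that lemma gives
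$$
\|J(y,0)-(S(t)y^0,0)\|_\HH\lesssim t^{-1/4}\|Y_0\|_\HH .
$$
Next let $G(\lambda)=(i\lambda-\A)^{-1}\A Z=i\lambda(i\lambda-\A)^{-1}Z-Z$. By Theorem \ref{resolvent},
$$
\|G(\lambda)\|_\HH+|\lambda|\,\|G'(\lambda)\|_\HH\lesssim e^{CR^q}\|Z\|_\HH,\qquad0<|\lambda|\le R .
$$
For $\eps>0$ the resolvent identity gives $\|(\eps+i\lambda-\A)^{-1}\A Z\|_\HH\le2\|G(\lambda)\|_\HH$. We may therefore insert $e^{-\eps s}$ in $J$ and let $\eps\to0$, which gives
$$
J\A Z=\frac1{2\pi}\int e^{i\lambda t}\,\widehat\kappa(\lambda/R)\,G(\lambda)\,d\lambda .
$$
Estimate the part $|\lambda|\le t^{-1/2}$ directly and integrate by parts in the rest. The result is $O(t^{-1/2}e^{CR^q}\|Z\|_\HH)$. Altogether, the left side of \eqref{profile} is
$$
\lesssim\big(R^{-k}+t^{-1/4}e^{CR^q}\big)\|Y_0\|_{D(\A^k)} .
$$
Choose $R^q=(\log t)/(8C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $a$ is bounded, then $\|S(t)\|\le\exp(-t/\|a\|_{L^\infty})$. If $y^0\in W$, the inequality $e^{-x}\le1/x$ gives $\|\nabla S(t)y^0\|^2\le b(y^0,y^0)/2t$. Both decay statements now follow from \eqref{profile}.

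If $a$ is unbounded, then for every $\Lambda$ there is a unit vector $y$ with $\Pi y=0$. By Lemma \ref{creep}, $\|e^{s\A}(y,0)-(y,0)\|_\HH\lesssim(1+s)/\Lambda$. Insert this in
\begin{equation}\label{laplace}
e^{t\A}(I-\A)^{-k}=\int_0^\infty\frac{s^{k-1}e^{-s}}{(k-1)!}\,e^{(t+s)\A}\,ds
\end{equation}
and let $\Lambda\to\infty$.
\end{proof}

\section{A counterexample}

Theorem \ref{counter} follows from the existence of very accurate quasimodes near the boundary.

\begin{theorem}\label{quasi}
Let $d\ge3$. There are a bounded Lipschitz domain $\Omega\subset\R^d$, numbers $\lambda_j\to\infty$ and functions $u_j\in H^1_0(\Omega)$ such that
$$
\|u_j\|=1,\qquad\|(\Delta+\lambda_j^2)u_j\|\le e^{-j\lambda_j},
$$
and each compact subset of $\Omega$ meets only finitely many of the sets $\supp u_j$.
\end{theorem}

Projecting $u_j$ on $E_{2\lambda_j}$ changes it by at most $e^{-j\lambda_j}$. So the Lebeau-Robbiano spectral inequality fails on this domain.

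Each $u_j$ lives in a thin circular groove in $\R^3$ with one corrugated wall. We first build a solution which decays very fast towards the tip and the mouth of the groove, and whose trace on the walls is exponentially smaller than its normal derivative. It is the sum of a trapped mode and finitely many Gaussian beams. We then move the walls slightly to remove the trace. Gaining decay by passing from one mode to another goes back to Pli\'s and Miller \cite{Plis,Miller}, and the beams are related to H\"ormander's construction in \cite[Chapter VI]{Hormander}.

Write $P=\Delta+\lambda^2$. The parameters are chosen in this order: absolute constants $K,c_0,c_1$; large constants $A_1,A_2$; a large integer $N$; a small $\theta$; any $L\in(0,\theta^3]$; a sufficiently small $r\ll L$; and finally $\lambda\to\infty$. The constants $c$, $C$ and those in $O(\cdot)$ are independent of $\theta,L,r,\lambda$. We write $f\preceq g$ if $|f|\le e^{o(\lambda)}g$ uniformly, all other parameters being fixed. We write $f=\OO(g)$ if this holds for $f$ and for each of its derivatives.

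\subsection{The groove}

Choose $0\le\chi\in C_0^\infty(\frac12,2)$ with $\sum_{j\ge0}\chi(2^jz)=1$ for $0<z\le1$, and set
$$
\alpha(z,s)=\sum_{j\ge0}\chi(2^jz)\cos(2^js).
$$
Let $\langle\cdot\rangle$ be the mean in $s$. For $z\le1$ we have $|\alpha|\le1$, $\langle\alpha\rangle=0$ and $\langle\alpha^2\rangle\ge1/4$. So the positive and negative parts of $\alpha$ have mean at least $1/8$. Take a smooth $\chi_1\ge0$ vanishing exactly on $(-\infty,\frac1{10}]$ and put
$$
p_\pm=1-\chi_1(\pm\alpha)/\langle\chi_1(\pm\alpha)\rangle .
$$
These functions are bounded, have mean zero, and equal $1$ where $\pm\alpha\le1/10$. Interpolate between them with a smooth function of $z/r$ to get $p$, equal to $p_\pm$ for $\pm(z-r)\ge c_1r$. Let $\alpha_1$ and $p_2$ be the periodic solutions with mean zero of $\partial_s\alpha_1=\alpha$ and $\partial_s^2p_2=p$. Locally in $z$ all these functions have period $O(z)$. Hence $\alpha_1/z$ and $p_2/z^2$ remain bounded under repeated application of $z\partial_z$ and $z\partial_s$.

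Let $(\varrho,\vartheta,z)$ be cylindrical coordinates. Put $\beta=1/A_2$ and evaluate the preceding functions at $s=N(\vartheta-\beta z)$. The function $w=z+A_1\alpha_1/(\beta N)$ satisfies
\begin{equation}\label{w}
\frac wz=1+O(N^{-1}),\quad(\partial_z+\beta\partial_\vartheta)w=1+O(N^{-1}),\quad\beta\partial_\vartheta w=A_1\alpha+O(N^{-1}).
\end{equation}
We make it analytic by replacing $w/z$ with
$$
\frac1\pi\iint(w/z)(\vartheta+\eps zx_1,\,ze^{\eps x_2})\,e^{-|x|^2}dx .
$$
For a small fixed $\eps$ this preserves \eqref{w}. Taking the two arguments of $w/z$ as integration variables shows that the new $w/z$ is holomorphic and uniformly bounded on the polydisc of radius $z/4$ about each real point.

Now define
\begin{gather*}
F(z)=K^2\theta^3\big(\sqrt{r^2+(z-r)^2}-r\big),\qquad h=1-\varrho-F(z),\\
G=\{0<z\le L,\ 0<h<\theta w\},\qquad\widehat G=\{r^2/L\le z\le L,\ 0\le h\le2\theta z\}.
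\end{gather*}
The groove is $G$. The parts of its walls lying in $\widehat G$ are $\Sigma^-=\{h=0\}$ and $\Sigma^+=\{h=\theta w\}$. We write $\partial_t$ for the inner normal derivative on them. ``Near $\Sigma^\pm$'' will mean within distance $1/\lambda$. The weights on the walls are
\begin{gather*}
\Phi^-=\Phi=-r^3H(z)\Big(1-\frac{A_2\,p_2}{N^2z^2}\Big),\qquad H(z)=\Big(\frac zr\Big)^4+\Big(\frac rz\Big)^4,\\
\Phi^+=\Phi+\tfrac12\theta^2w\,\nabla w\cdot\nabla\Phi ,
\end{gather*}
where the gradients are taken in $(\vartheta,z)$.

\subsection{Solutions in the groove}

The first lemma removes errors, with no boundary condition imposed.

\begin{lemma}\label{solve}
Let $Q(z)>0$ and $\Psi_0(\vartheta,z)$ be smooth, with $z^j|Q^{(j)}|\le CQ$ and $z^j|\nabla^j\Psi_0|\le C\theta^{-1/2}Q$ for $j=1,2$. Put $\Psi=\Psi_0+Qe^{h/(\theta z)}$. For small $\theta$ and $f=\OO(e^{\lambda\Psi})$, the equation $Pv=f$ has a solution $v=\OO(e^{\lambda\Psi})$ on $\widehat G$ in each of the following cases:
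\begin{enumerate}
\item[\rm(a)] $Q\ge2\theta z$;
\item[\rm(b)] $Q\ge4(\theta z)^{3/2}$, $\Psi_0=\Psi_0(z)$, and $f=f_0(\varrho,z)\cos m\vartheta$ with $m/\lambda\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b), the substitution $v=\varrho^{-1/2}v_0(\varrho,z)\cos m\vartheta$ turns $P$ into the planar operator $\Delta-\lambda^2V_\lambda$, where
\begin{equation}\label{V}
V_\lambda=(m^2-\tfrac14)(\lambda\varrho)^{-2}-1\longrightarrow V=\varrho^{-2}-1\ge0 .
\end{equation}
In case (a) put $V_\lambda=V=-1$. H\"ormander's Carleman estimate (\cite[Chapter VIII]{Hormander}, \cite[Section 7.2]{Zworski}) gives
$$
\|e^{\lambda\Psi}u\|\le\|e^{\lambda\Psi}(\Delta-\lambda^2V_\lambda)u\|
$$
for large $\lambda$ and test functions in a neighborhood of a compact set, under the following condition on that set: $\xi=\nabla\Psi\ne0$, and
$$
\Psi''(\xi,\xi)+\Psi''(\eta,\eta)>\tfrac12\nabla V\cdot\xi\quad\mbox{whenever }\eta\perp\xi,\ |\eta|^2=|\xi|^2-V .
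$$
With $M=Qe^{h/(\theta z)}/(\theta z)$ we have
$$
\xi=-M(e_\varrho+O(\sqrt\theta)),\qquad\Psi''=\frac M{\theta z}\big(e_\varrho\otimes e_\varrho+O(\theta)\big).
$$
So the left side of the condition is at least $|\xi|^3/(2\theta z)$ if $|\eta|\le2|\xi|$. In case (a), $|\xi|\ge1$ and $\nabla V=0$. In case (b), $|\eta|\le|\xi|$, $|\xi|^2\ge4\theta z$ and $|\nabla V|\le3$. Thus the condition holds.

Extend $f$ by Seeley's reflection and cut it off at distance $1/\lambda$ from $\widehat G$. Duality gives a solution with $\|e^{-\lambda\Psi}v\|\preceq1$. Interior estimates on balls of radius $1/\lambda$ give the pointwise bounds.
\end{proof}

Next we construct the trapped mode. Put $\delta=(\theta r)^{3/2}$, and note that $r^3\ll\delta$ for small $r$.

\begin{lemma}\label{seed}
There are absolute constants $K,c_0,c_1>0$ such that, along a sequence $\lambda\to\infty$, the equation $Pu_0=0$ has a real solution on $\widehat G$ of the form
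$$
u_0=\widetilde U(\varrho,z)\cos m\vartheta+\OO(e^{-4\lambda\delta H}),\qquad m/\lambda\to1 .
$$
Here $\widetilde U$ is supported in $r/4\le z\le2r$, vanishes on $\Sigma^-$, and is $\OO(e^{-c_0\lambda\delta})$ near $\Sigma^+$. The function $g_0=\partial_t\widetilde U|_{\Sigma^-}$ is nonnegative, and
$$
g_0\succeq e^{c_0\lambda\delta/2}\quad\mbox{for }|z-r|\le2c_1r .
$$
Within distance $1/\lambda$ of any $y\in\Sigma^-$ one has $\widetilde U=\OO(g_0(y)+e^{-c_0\lambda\delta})$.
\end{lemma}

\begin{proof}
Take a smooth bounded planar domain $\mathcal D\subset\{h>0,\ \varrho>9/10\}$ containing $\{0<h\le5\theta r,\ 0\le z\le2r\}$. For an integer $m$, let $\lambda^2$ be the first Dirichlet eigenvalue of $-\Delta+(m^2-\frac14)\varrho^{-2}$ on $\mathcal D$. Let $U>0$ be the eigenfunction with maximum $1$. Then $m/\lambda\to1$ as $m\to\infty$, and $\Delta U=\lambda^2V_\lambda U$. On $\overline{\mathcal D}$ we have $F\le1-\varrho\le V\le3(1-\varrho)$, and $V$ vanishes only at $(\varrho,z)=(1,r)$.

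Agmon's identity \cite{Agmon} and elliptic estimates give $U=\OO(e^{-\lambda f})$ for every Lipschitz $f\ge0$ with $|\nabla f|^2\le V$ and $f(1,r)=0$. Take $f=\frac23(1-\varrho)^{3/2}$ and $f=|\int_r^z\sqrt F|$. For an absolute $c_0$ and $r/4\le z\le2r$ we obtain
\begin{equation}\label{agmon}
U=\OO(e^{-2c_0\lambda\delta})\ \mbox{ near }\Sigma^+,\qquad U=\OO(e^{-2c_0K\lambda\delta})\ \mbox{ if }|z-r|\ge r/2 .
\end{equation}
Also, the maximum points of $U$ tend to $(1,r)$.

Set $\widetilde U=e^{c_0\lambda\delta}\chi_2(z/r)\varrho^{-1/2}U$, where $0\le\chi_2\in C_0^\infty(\frac14,2)$ equals $1$ on $[\frac12,\frac32]$. Use Lemma \ref{solve}(b) with $Q=4\delta H$ and $\Psi_0=-9Q$, so that $-8Q\le\Psi\le-Q$. Since $H\le257$ on $\supp\widetilde U$, \eqref{agmon} gives $P(\widetilde U\cos m\vartheta)=\OO(e^{\lambda\Psi})$ for a large absolute $K$. Subtracting the resulting correction gives $u_0$.

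In a fixed neighborhood of $\{h=0,\ |z-r|\le r\}$ we have $|V_\lambda|\le\nu^2$, where $\nu=2K\delta/r$. By the interior and boundary Harnack inequalities, $U/\mathrm{dist}(\cdot,\partial\mathcal D)$ varies there by at most an absolute factor on balls of radius $1/(\lambda\nu)$. A chain of such balls starting at a maximum point gives $\partial_tU\succeq e^{-C\lambda\nu|z-r|}$. This is the lower bound for $g_0$, if $c_1$ is small. The same comparison and Schauder estimates give the last assertion where $\chi_2=1$. Elsewhere it follows from \eqref{agmon}.
\end{proof}

The beams are centred at points $y=(\vartheta_y,z_y)$ of the walls. Call $y$ \emph{admissible} unless $y\in\Sigma^-$ and $|z_y-r|<c_1r$.

\begin{lemma}\label{beam}
One can choose $A_1,A_2,N,\theta$ so that the following holds for small $r$, with $R^\pm=e^{\lambda(\Phi^\pm-\gamma)}$ and some $\gamma\in(0,r^3)$ independent of $y$. For each admissible $y\in\Sigma^\pm$ there are a cutoff $\chi_y$, equal to $1$ around $y$, and a smooth phase $\phi_y$ on its support, such that
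$$
\Re\phi_y\le\Phi^\pm,\qquad\Re\phi_y(y)=\Phi^\pm(y),\qquad\Re\phi_y\le\Phi^\pm-\gamma\ \mbox{ where }\chi_y\ne1 .
$$
There are also solutions $u_{y,l}$ of $Pu=0$ on $\widehat G$, linear in the complex affine function $l(\vartheta,z)$, with these properties for bounded $l$.
\begin{enumerate}
\item[\rm(i)] Near $\Sigma^\pm$, $u_{y,l}=\OO(\chi_y|e^{\lambda\phi_y}|+R^\pm)$. Its traces on $\Sigma^\pm$ are
$$
u_{y,l}=\OO(R^\pm),\qquad\partial_tu_{y,l}=\lambda\chi_ye^{\lambda\phi_y}(b_yl+o(1))+\OO(R^\pm),
$$
where $b_y$ is smooth and nonvanishing, and $o(1)$ is meant in $C^1$.
\item[\rm(ii)] Near the opposite wall, $u_{y,l}=\OO(R^\mp)$. If $|z_y-r|<c_1r$, this is weakened to $\OO(1)$ on the part $|z-r|\le2c_1r$.
\item[\rm(iii)] Where $r^3H\ge1$, $u_{y,l}=\OO(e^{-\lambda r^3H/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the phases.} On the wall containing $y$ use the coordinates $x=(\vartheta-\vartheta_y,z-z_y)/z_y$, extended as constants along the normals. Let $z_yn$ be the signed inner distance to that wall. The Euclidean metric is $z_y^2(dn^2+g)$, where $g=I+O(\theta^2+\theta|n|)$ on a fixed complex neighborhood of $0$. The opposite wall is $n=\theta\bar w(x)+O(\theta^3)$, with $\bar w=w/z_y$.

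Put $D=r^3H(z_y)$, and let $\Phi_0(x)$ be the value of $\Phi^\pm/D$ on $n=0$. Following a normal across the groove shifts $(\vartheta,z)$ by $O(\theta^3z_y)$ if we start from $\Sigma^-$. The shift is $\theta^2w\nabla w+O(\theta^3z_y)$ if we start from $\Sigma^+$. By the definition of $\Phi^+$, in both cases we have on the opposite wall
\begin{equation}\label{opposite}
\Phi^\mp/D=\Phi_0+\tfrac12\theta^2\bar w\,\nabla\bar w\cdot\nabla\Phi_0+O(\theta^3).
\end{equation}
These expansions may be differentiated in $x$. Set
$$
\xi=\nabla\Phi_0(0),\quad S=\Phi_0''(0),\quad\kappa=(z_y^2+D^2|\xi|^2)^{1/2},\quad\tau=D/\kappa,\quad\Lambda=\mathrm{diag}(A_2^2,1).
$$
Let $H_1=zH'/H$. If $|z_y-r|\ge c_1r$, then $H_1$ has the sign of $z_y-r$ and $c_2\le|H_1|\le4$, with $c_2$ absolute. In that case, for small $\theta$,
\begin{equation}\label{jets}
\begin{gathered}
\xi=(0,-H_1)+O(N^{-1}),\\
S=A_2\,p\,(1,-\beta)\otimes(1,-\beta)-\frac{z^2H''}H\,e_2\otimes e_2+O(N^{-1}).
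\end{gathered}
\end{equation}
If $|z_y-r|<c_1r$, then $D\ll z_y$. In both cases $\tau$ is bounded by an absolute constant, and $\kappa$ is comparable with $Q_0(z_y)$, where $Q_0=z+r^3H$.

Let $\sigma\in\{\frac12,1\}$, to be chosen in Step 3. Take $\eta\in\R^2$ with $\eta\perp\xi$ and $|\eta|^2=1-\sigma^2$, and put
$$
\phi_0(x)=\tau\big(\Phi_0(0)+\xi\cdot x+\tfrac12x\cdot Sx\big)+i\eta\cdot x-\tfrac12x\cdot\Lambda x .
$$
The eikonal equation for $e^{\lambda\kappa\phi}$ is
\begin{equation}\label{eikonal}
(\partial\phi/\partial n)^2+g^{-1}(\nabla_x\phi,\nabla_x\phi)+1-\tau^2|\xi|^2=0 .
\end{equation}
It has two holomorphic solutions $\phi_1,\phi_2$ equal to $\phi_0$ on $n=0$, whose $n$-derivatives at $0$ are $\pm i\sigma+O(\theta^2)$. They are defined and bounded on a neighborhood independent of $y,\theta,L,r$.

\emph{Step 2: the size on the opposite wall.} Put $Z=\tau S-\Lambda$ and $\zeta=\tau\xi+i\eta$. For $|n|\le3\theta$, expansion of \eqref{eikonal} gives
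$$
\phi_j=\phi_0\pm in\big(\sigma+\sigma^{-1}\zeta\cdot Zx\big)-\frac{n^2}{2\sigma^2}\,\zeta\cdot Z\zeta+O(|x|^3+\theta^3).
$$
Let $E(x)=\Re\phi_j-\tau\Phi^\mp/D$ on the opposite wall, and let $n_0=\theta\bar w(0)$. By \eqref{opposite},
\begin{align*}
E={}&-\tfrac12x\cdot\Lambda x\mp\frac{n_0}\sigma Z\eta\cdot x\\
&+\frac{n_0^2}{2\sigma^2}\big(\eta\cdot Z\eta-\tau^2\xi\cdot Z\xi-\tau\sigma^2\xi\cdot\nabla\log\bar w(0)\big)+O(|x|^3+\theta^3).
\end{align*}
The remainder and its $\tau$-derivative have $x$-derivatives of order $i\le2$ bounded by $C(|x|+\theta)^{3-i}$. So $E$ is uniformly concave on a fixed ball $|x|\le c_3$, and we take $c_3\le c_1/4$. Its maximum point is $\mp n_0\sigma^{-1}\Lambda^{-1}Z\eta+O(\theta^2)$. We claim that
\begin{equation}\label{max}
\max E=-\frac{\tau n_0^2}{2\sigma^2}\,\mathcal B+O(\tau\theta^3),
\end{equation}
where
$$
\mathcal B=\eta\cdot S\eta+\sigma^2\xi\cdot\nabla\log\bar w(0)+\tau^2\xi\cdot S\xi-\tau S\eta\cdot\Lambda^{-1}S\eta-\tau\,\xi\cdot\Lambda\xi .
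$$
The main term is the maximum of the quadratic part of $E$. The factor $\tau$ in the remainder matters, since $\tau$ can be very small. To obtain it, let $\tau$ vary down to $0$ in $\phi_0$, \eqref{eikonal} and $E$. The $\tau$-derivative of $\max E$ is $\partial_\tau E$ at the maximum point, so it differs from that of the main term by $O(\theta^3)$. When $\tau=0$, the characteristic of \eqref{eikonal} from the origin is a real straight line, on which $\phi_j$ and $\nabla\phi_j$ are purely imaginary. It meets the opposite wall at a point where $E=0$ and $\nabla E=0$. Hence $\max E=0$ for $\tau=0$, and \eqref{max} follows by integration.

\emph{Step 3: the choice of $\sigma$.} Let $|z_y-r|\ge c_1r$. For large $N$, \eqref{w}, \eqref{jets} and the choices of $\beta$ and $\Lambda$ give
$$
\mathcal B\ge(1-\sigma^2)A_2\,p+\sigma^2A_1H_1\alpha-C_0,
$$
with $C_0$ independent of $A_1$ and $A_2$. If $\alpha\,\mathrm{sgn}H_1\ge1/10$, take $\sigma=1$. Then $\mathcal B\ge c_2A_1/10-C_0$. Otherwise $p=1$, and we take $\sigma=1/2$. Then $\mathcal B\ge\frac34A_2-A_1-C_0$. Choose $A_1$, and then $A_2$, so that both bounds are at least $1$. Since $\kappa\tau=D\ge r^3$, \eqref{max} gives
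\begin{equation}\label{gain}
\kappa\Re\phi_j\le\Phi^\mp-c\,\theta^2r^3\quad\mbox{on the opposite wall.}
\end{equation}
If $|z_y-r|<c_1r$, take $\sigma=1$. Then \eqref{max} still gives $\kappa\Re\phi_j\le\Phi^-+C\theta^2r^3\le0$ there.

\emph{Step 4: exact solutions.} For each phase, solve the transport equations with data $l$ on $n=0$ for the leading amplitude and zero data for the others. These are noncharacteristic analytic Cauchy problems with uniformly bounded coefficients. Hence the $i$-th amplitude is bounded by $C^{i+1}i!\sup|l|$ on a fixed complex neighborhood (\cite[Chapter 9]{Sjostrand}). Summing up to $i=c\lambda\kappa$ gives amplitudes $a_1,a_2$, equal to $l$ on $n=0$, with
$$
P(a_je^{\lambda\kappa\phi_j})=\OO(e^{-c\lambda\kappa}|e^{\lambda\kappa\phi_j}|).
$$
Decrease $c_3$ if necessary. Let $\chi_y(x)$ be supported in $|x|<c_3$ and equal to $1$ for $|x|\le c_3/2$, and put
$$
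v=\chi_y\,(a_1e^{\lambda\kappa\phi_1}-a_2e^{\lambda\kappa\phi_2}).
$$
On its support in $\widehat G$ we have $\Re\phi_j\le\tau\Phi_0-|x|^2/4+C\theta$. Thus $Pv=\OO(e^{\lambda(\Phi-c_4Q_0)})$, where $c_4>0$ is independent of $\theta$. Apply Lemma \ref{solve}(a) with $\Psi_0=\Phi-c_4Q_0$ and $Q=\sqrt\theta\,Q_0$. It turns $v$ into an exact solution by a correction of size $\OO(e^{\lambda(\Phi-c_4Q_0/2)})$. We do this for a basis of affine functions and extend linearly.

Take $\phi_y=\kappa\phi_0$ and $\gamma=c\theta^2r^3$. Property (i) follows from the form of $v$, and (ii) from Step 3. Property (iii) follows from $v=\OO(e^{\lambda(\Phi+C\theta Q_0)})$.
\end{proof}

\subsection{Moving the walls}

Where the normal derivative does not vanish, a small trace can be removed by moving the wall. Around its zeros we first add a rapidly oscillating evanescent wave.

\begin{lemma}\label{move}
Let $(y,t)$ be normal coordinates along a compact piece $\Sigma$ of a smooth surface. Let $u$ be a real solution of $Pu=0$ for $0\le t\le1/\lambda$. Put $g=\partial_tu|_{t=0}$ and $\omega=(g^2+|\nabla g|^2)^{1/2}$. Suppose that, for fixed $c',C'>0$ and $\eps=e^{-c'\lambda}$,
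$$
0<\omega\le e^{C'\lambda},\qquad u=\OO(\omega(y)),\qquad u|_{t=0}=\OO(\eps^4\omega).
$$
Then for every $M$ and all large $\lambda$ there are a smooth function $\mathsf h$ with $\|\mathsf h\|_{C^1(\Sigma)}\le\eps$ and a smooth function $\widetilde u$ on $\{\mathsf h(y)\le t\le1/\lambda\}$, equal to $u$ for $t\ge\sqrt\eps$, such that
$$
|\widetilde u|+|\nabla\widetilde u|\preceq\omega,\qquad|P\widetilde u|\le e^{-M\lambda},\qquad\|\widetilde u(\cdot,\mathsf h(\cdot))\|_{C^2(\Sigma)}\le e^{-M\lambda}.
$$
\end{lemma}

\begin{proof}
Extend $u$ to $t<0$ by Seeley's reflection, which preserves its bounds. Then $Pu$ vanishes to infinite order at $t=0$. So it is $\preceq\eps^J\omega$ for $|t|\le\eps$ and every $J$.

Put $\tilde g=g/\omega=\OO(1)$ and $R=4+4\sup|\nabla\omega|/\omega\preceq1$. Where $|\tilde g|\le1/R$ we have $|\nabla\tilde g|\ge1/2$. Let $\chi=\chi_0(R\tilde g)$, with $\chi_0\in C_0^\infty(-1,1)$ equal to $1$ around $0$. Then $\chi$ and $(1-\chi)/\tilde g$ are $\OO(1)$.

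We use the fast variables $s=\tilde g/\eps$ and $T=t/\eps$. For functions of $(y,s,T)$, the notation $\OO$ refers to derivatives in these variables taken as independent. Given a real $f(y)$, set
$$
W_f=\Re\Big(e^{is-|\nabla\tilde g|T}\sum_{j<J}\eps^jq_j(y,T)\Big),\qquad q_0=\omega\chi f .
$$
Expand $\eps^2P$ in powers of $\eps$, treating $\lambda^2$ as a coefficient. Cancelling the term of order $\eps^j$ requires
$$
\partial_T^2q_j-2|\nabla\tilde g|\,\partial_Tq_j=r_j,
$$
where $r_j$ is a polynomial in $T$ determined by $q_0,\dots,q_{j-1}$ and supported over $\supp\chi$. We take the unique polynomial solution with $q_j(y,0)=0$. Thus $W_f$ is linear in $f$ and equals $\omega\chi f\cos s$ at $T=0$. If $f=\OO(\rho)$ for a number $\rho$, then $W_f=\OO(\rho\omega)$ and $PW_f\preceq\eps^{J-2}\rho\omega$ for $T\ge-\eps$. Cutting off $W_f$ in $\sqrt\eps/2\le t\le\sqrt\eps$ preserves these facts.

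We seek $\widetilde u=u+W_f$ and $\mathsf h=\eps X(y,\tilde g/\eps)$, with $f=\OO(\eps^4)$ and $X=\OO(\eps^2)$ on $\Sigma\times\R$. Suppose that for such a pair the trace on $t=\mathsf h$ is $\omega E(y,\tilde g/\eps)$, with $E=\OO(\rho)$ and $\rho\le\eps^4$. This holds initially with $f=X=0$. Write $E(y,s)-E(y,0)\cos s=sE_1(y,s)$, so that $E_1=\OO(\rho)$. Add to $f$ and $X$ the increments
$$
f_*=-E(y,0)=\OO(\rho),\qquad X_*=-\frac{E_1}{\eps^2}+\frac{(1-\chi)f_*\cos s}{\eps\tilde g}=\OO(\rho\eps^{-2}).
$$
They satisfy $E+\chi f_*\cos s+\eps\tilde gX_*=0$ on $s=\tilde g/\eps$. Hence the new trace is
\begin{multline*}
\big[u(y,\eps X+\eps X_*)-u(y,\eps X)-\eps gX_*\big]\\
+\big[W_f|_{T=X+X_*}-W_f|_{T=X}\big]+\big[W_{f_*}|_{T=X+X_*}-W_{f_*}|_{T=0}\big].
\end{multline*}
By Taylor's formula each bracket is $\OO(\eps^2\rho\omega)$. Each step thus gains a factor $\eps^2$, while the final substitution $s=\tilde g/\eps$ costs $\eps^{-1}$ per derivative. Finitely many steps, with $J$ large, prove the lemma.
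\end{proof}

\subsection{Proofs of Theorems \ref{quasi} and \ref{counter}}

\begin{proof}[Proof of Theorem \ref{quasi}]
\emph{Step 1: superposition.} Fix $M\ge1$ and $L$. Take $r$ small enough for the preceding lemmas, with $L^4/(16r)\ge4M$. On each wall choose finitely many admissible points such that
$$
e_*:=\max_y\chi_y|e^{\lambda\phi_y}|\ge e^{\lambda(\Phi^\pm-\gamma/2)}
$$
at all its admissible points. Let $\omega_*=e_*+g_0$, with $g_0=0$ on $\Sigma^+$, and put
$$
u=u_0+\Re\sum_yu_{y,l_y},
$$
where the coefficients of the $l_y$ lie in the unit disc. By Lemmas \ref{seed} and \ref{beam}, and since $r^3\ll\delta$, we have $\omega_*\ge e^{\lambda(\Phi^\pm-\gamma/2)}$ on all of $\Sigma^\pm$. The same lemmas show that $\omega_*$ varies by a factor $\preceq1$ over distances $1/\lambda$, and that
\begin{equation}\label{sum}
u=\OO(\omega_*)\ \mbox{ near }\Sigma^\pm,\qquad u|_{\Sigma^\pm}=\OO(e^{-\gamma\lambda/2}\omega_*).
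\end{equation}

\emph{Step 2: nondegeneracy.} Define $g$ and $\omega$ as in Lemma \ref{move}. We choose the $l_y$ so that $\omega\succeq\omega_*$. Let $\rho=e^{-\varsigma\lambda}$ with $\varsigma>0$. Where $e_*\le\rho^{1/4}g_0$, the term $g_0\cos m\vartheta$ dominates in the pair $(g,\partial_\vartheta g)$, so $\omega\gtrsim\omega_*$.

At any other point, $e_*\ge\rho^{1/4}\omega_*/2$. Let $y$ realize the maximum $e_*$ there. By Lemma \ref{beam}(i), the real affine map $l_y\mapsto(g,\nabla g)\in\R^3$ at this point has three singular values $\succeq e_*$. Choose all coefficients independently and uniformly in the disc. The probability that $\omega\le\rho\omega_*$ at the point is then $\preceq\rho^{9/4}$. The set of these points has a $\rho^{11/10}$-net with $\preceq\rho^{-11/5}$ elements. Since $9/4>11/5$, some choice gives $\omega>\rho\omega_*$ on the whole net. By \eqref{sum}, $\omega\succeq\rho\omega_*$ everywhere. Letting $\varsigma$ tend to $0$ slowly as $\lambda\to\infty$ proves the claim.

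\emph{Step 3: one quasimode.} Apply Lemma \ref{move} on both walls, with $2M$ in place of $M$. Subtract the remaining traces, extended as constants along the normals and cut off at distance $1/\lambda$. Then multiply by a cutoff in $z$ which equals $1$ on $[2r^2/L,L/2]$ and has compact support in $(r^2/L,L)$. Cut off the displacements of the walls outside a neighborhood of that support.

Where the cutoff in $z$ varies, $r^3H\ge4M$. There $\widetilde u$ and its gradient are $\preceq e^{-2M\lambda}$, by Lemmas \ref{seed}, \ref{beam} and \ref{move}. We obtain a groove $G'$, whose walls are $C^1$-close to those of $G$, and a function $v$ vanishing on $\partial G'$ and around $z=L$, with
$$
\|Pv\|_{G'}\le e^{-M\lambda}.
$$
At the point $\vartheta=0$, $z=r$ of $\Sigma^-$ we have $g\gtrsim\omega_*\succeq e^{c_0\lambda\delta/2}$. By \eqref{sum} and Taylor's formula, $|u|\succeq\omega_*$ on a ball of radius $e^{-o(\lambda)}$ on which $v=u$. Hence $\|v\|_{G'}\ge1$ for large $\lambda$.

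\emph{Step 4: the domain.} Perform the construction with $M=j$, $L=L_j=4^{-j}\theta^3$ and $\lambda\ge j$, and call the groove $G_j'$. Set
$$
\Omega=\{\varrho<3,\ 0<z<1\}\ \cup\ \bigcup_{j\ge1}(1+2^{-j})(G_j'-L_je_z).
$$
The grooves are disjoint, open into the bottom of the cylinder, and accumulate at the circle $\{\varrho=1,\ z=0\}$. The rescaled and normalized functions $v$, extended by zero, are the required $u_j$.

It remains to see that $\Omega$ is Lipschitz. Let $\mathbf v=e_z+\beta e_\vartheta-\frac\theta4e_\varrho$. By \eqref{w} and $|F'|\le K^2\theta^3$, for small $\theta$ we have
$$
\mathbf v\cdot\nabla h\ge\theta/5,\qquad\mathbf v\cdot\nabla(\theta w-h)\ge\theta/5 ,
$$
and both gradients are uniformly bounded. So, if each $\lambda$ is taken large enough, the inner unit normals $\nu$ of all displaced walls satisfy $\mathbf v\cdot\nu\ge c\theta$. The same is true of the bottom of the cylinder, and $\theta$ does not depend on $j$.

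Let $x_0\in\Gamma$ with $z\le0$ and $1/2<\varrho<5/2$. Consider a short segment which starts in $\overline\Omega$ close to $x_0$, with direction close to $\mathbf v(x_0)$. It cannot leave a groove through a wall, and once it has crossed $z=0$ it is inside the cylinder. So it lies in $\Omega$, apart from its initial point. This uniform cone property makes $\Omega$ a Lipschitz epigraph around $x_0$. The rest of $\Gamma$ is part of the boundary of the cylinder.

For $d>3$, take the product with $(0,\pi)^{d-3}$ and multiply $u_j$ by the first eigenfunction of that cube. Then replace $\lambda_j^2$ by $\lambda_j^2+d-3$ and pass to a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For large $j$ the supports of $u_j$ and $a$ are disjoint. So $Y_j=(u_j,i\lambda_ju_j)$ belongs to $D(\A)$, and $\|(\A-i\lambda_j)Y_j\|_\HH\le e^{-j\lambda_j}\|Y_j\|_\HH$. By Duhamel's formula and \eqref{laplace},
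$$
\|e^{t\A}(I-\A)^{-k}\|\ge|1-i\lambda_j|^{-k}-(t+k)e^{-j\lambda_j}.
$$
At $t=e^{j\lambda_j/2}$, the right side is at least $(j/4)^k(\log t)^{-k}$ for large $j$.
\end{proof}

\end{document}
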